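# Endoscopy and the multiplicities of unitary Shalika and Friedberg–Jacquet periods

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $E/F$ be a quadratic extension of non-archimedean local fields of characteristic zero, and let $G_n$ be the unitary group of the split Hermitian space of dimension $2n$. Each of the two Hermitian spaces $W$ of dimension $n$ defines a Shalika subgroup $S_W=U(W)\ltimes N$ of the Siegel parabolic subgroup. Fix a character $\chi$ of the norm one group $E^1$. Together with a nondegenerate character of $N$, it defines a character $\xi_W$ of $S_W$ (cf. 1.2). For a representation $\pi$ of $G_n$, put
$$m_W(\pi)=\dim \mathrm{Hom}_{S_W}(\pi,\xi_W),\qquad M(\pi)=\sum_W m_W(\pi).$$
For $n=1$ these numbers count Whittaker functionals. In general they can exceed $1$. We compute $M(\pi)$ for every $\pi$ in a generic $L$-packet.

We first recall the Langlands correspondence. A parameter for $G_n$ is a conjugate-symplectic representation $\varphi=\bigoplus a(\tau)\tau$ of $WD_E$ of dimension $2n$, the $\tau$ being irreducible and distinct. We say that $\tau$ has *good parity* if it is itself conjugate-symplectic. The members $\pi(\varphi,\lambda)$ of the packet are indexed by signs $\lambda(\tau)$, one for each constituent of good parity. The product $\prod\lambda(\tau)^{a(\tau)}$ is $1$ for $G_n$ and $-1$ for its non-quasi-split form.

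Put $\chi_E(z)=\chi(z/\bar z)$ and consider the three involutions
$$\tau^\dagger=\bar\tau^\vee,\qquad \tau^*=\tau^\vee\otimes\chi_E,\qquad \tau^g=(\tau^\dagger)^*,$$
where $\bar\tau$ is the Galois conjugate. The words *symplectic* and *orthogonal* will always refer to bilinear forms with similitude character $\chi_E$. Call $(\varphi,\lambda)$ *admissible* if:

- $\varphi$ is symplectic;
- $\lambda(\tau)=\lambda(\tau^*)$ for every constituent $\tau$ of good parity;
- $\lambda(\tau)=1$ for every symplectic constituent $\tau$ of good parity.

Let $d(\varphi)$ be the product, over the constituents $\tau\simeq\tau^g$, of the following numbers, where $a=a(\tau)$:
$$\begin{cases}2^{a/2}&\text{if }\tau\text{ does not have good parity},\\ 2^{a/2-1}&\text{if }\tau\text{ is orthogonal of good parity},\\ 2^{(a+1)/2}&\text{if }\tau\text{ is symplectic of good parity and }a\text{ is odd},\\ 3\cdot 2^{a/2-1}&\text{if }\tau\text{ is symplectic of good parity and }a\text{ is even}.\end{cases}$$

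**Theorem 1.** *Let $\varphi$ be a generic parameter for $G_n$, for instance a tempered one. Then $M(\pi(\varphi,\lambda))=d(\varphi)$ if $(\varphi,\lambda)$ is admissible, and $M(\pi(\varphi,\lambda))=0$ otherwise.*

This yields the tempered multiplicities of the symmetric variety $U(2n)/U(n)\times U(n)$. Let $\psi_E$ be a nontrivial character of $E/F$.

**Theorem 2.** *Let $V$ be any Hermitian space of dimension $2n$, let $\pi=\pi(\varphi,\lambda)$ be a tempered representation of $U(V)$, and let $\chi=\chi_1\chi_2$. Put $\lambda'(\tau)=\lambda(\tau)\,\epsilon(1/2,\tau\otimes\chi_{2,E}^{-1},\psi_E)$. Then*
$$\sum_W\dim\mathrm{Hom}_{U(W)\times U(W^\perp)}\big(\pi,\ \chi_1\circ\det\boxtimes\,\chi_2\circ\det\big)=\begin{cases}d(\varphi)&\text{if }(\varphi,\lambda')\text{ is admissible},\\0&\text{otherwise},\end{cases}$$
*where $W$ runs over the two classes of nondegenerate subspaces of $V$ of dimension $n$.*

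For discrete series we also separate the two spaces $W$, which are distinguished by their sign $\epsilon(W)$. We do not obtain this separation for other representations.

**Theorem 3.** *Let $(\varphi,\lambda)$ be admissible with $\varphi$ discrete, and let $l$ be the number of symplectic constituents of $\varphi$.*

*(i) If $l>0$, then $m_W(\pi(\varphi,\lambda))=2^{l-1}$ for both $W$.*

*(ii) If $l=0$, write $\varphi=\varphi_1\oplus\varphi_1^*$. Then $m_W(\pi(\varphi,\lambda))$ is $1$ if $\epsilon(W)=\prod_{\tau\subset\varphi_1}\lambda(\tau)$, and $0$ otherwise.*

The closest earlier work concerns discrete series. Beuzart-Plessis and Wan [BW] proved an integral formula for $m_W(\pi)$. They deduced that a distinguished discrete packet has a symplectic parameter, and they computed the sum of the multiplicities over the packet when all constituents are symplectic. We use these three results. They also announced Theorem 3 (see [CG, §4.2]), deferring the proof to a sequel on the spectral side of their trace formula, which to my knowledge has not appeared. Our proof does not need that spectral expansion. Chen and Gan [CG] related Shalika periods to Friedberg–Jacquet periods, and derived the discrete series case of Theorem 2 from the announced statement. Theorems 1 and 2 go beyond these announcements.

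The method comes from Beuzart-Plessis's proof [B1] of the refined Gan–Gross–Prasad conjecture, which follows Waldspurger [W]. Wan and Zhang [WZ] have applied it to other models of multiplicity one. One writes the germs in an integral formula as limits of character values and inserts the endoscopic identities. Here this expresses every discrete multiplicity through the sums $S(\varphi)$ over packets. Positivity gives a lower bound for $S(\varphi)$, and enlarging $\varphi$ shows that the bound is attained. We then pass to tempered representations by comparing a repeated constituent with two neighbouring ones, and by studying coinvariants in families.

Sections 1 and 2 fix notation and transfer factors. Section 3 rewrites the formula of [BW], and Section 4 transfers it. Section 5 treats induced representations. Theorem 3 is proved in Section 6. Section 7 deals with repeated constituents, and Section 8 proves Theorems 1 and 2.

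## 1. Groups, periods, notation

### 1.1 General notation

Let $\eta$ be the quadratic character of $E/F$. Fix a nontrivial character $\psi$ of $F$ and a nonzero $\omega\in E$ of trace zero, and take $\psi_E(z)=\psi(\mathrm{Tr}(\omega z))$. For a Hermitian space $W$ of dimension $n$, put $\epsilon(W)=\eta((-1)^{n(n-1)/2}\det W)$. Let $H$ be the plane with isotropic basis $e,f$ and $(e,f)=1$. We identify $G_n$ with $U(W\otimes H)$. For a virtual character $\Theta$, we write $\bar\Theta=D^{1/2}\Theta$, where $D$ is the absolute value of the Weyl discriminant.

Parabolic induction ($\times$, $\rtimes$) and Jacquet functors ($r$) are normalized. We identify irreducible representations of $WD_E$ with essentially square-integrable representations of general linear groups. Put $\tau_x=\tau|\det|^x$. The *exponent* of an irreducible $\tau$ is the real $x$ such that $\tau_{-x}$ has unitary central character.

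For a unitary supercuspidal $\rho$, let $\delta[x,y]$ be the irreducible quotient of $\rho_x\times\rho_{x+1}\times\dots\times\rho_y$. Its Jacquet modules along maximal parabolic subgroups are the $\delta[z,y]\otimes\delta[x,z-1]$. Put $\rho[2\alpha+1]=\delta[-\alpha,\alpha]$.

By *duality* we mean the contragredient composed with the Mœglin–Vignéras–Waldspurger involution. It fixes the irreducible representations $\pi$ of $G_n$ and sends $\tau\rtimes\pi$ to $\tau^\dagger\rtimes\pi$.

### 1.2 Periods

For $B\in\mathfrak u(W)$, let $n(B)$ fix $We$ and send $wf$ to $wf+(Bw)e$. These elements form $N$. Put
$$\xi_W(h\,n(B))=\chi(\det h)\,\psi(\omega\,\mathrm{tr}B),\qquad h\in U(W).$$
For a smooth representation $\Pi$ of $G_n$, let $C(\Pi)$ be the direct sum over $W$ of its $(S_W,\xi_W)$-coinvariants. Let $\mathcal F(\Pi)$ be the dual space, of dimension $M(\Pi)$. For $n=0$ there is only one $W$.

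For a representation $\tau$ of $GL_k(E)$, put $\mathcal U(\tau)=\bigoplus_{\dim W=k}\mathrm{Hom}_{U(W)}(\tau,\chi\circ\det)$. For $k$ even, let $\mathrm{Sh}(\tau)$ be the space of usual Shalika functionals for $\chi_E$ and $\psi_E$. We use two known results. Both reduce to $\chi=1$ by a twist, since $\chi_E$ is a square and $\chi$ extends to $E^\times$.

(1) For $\tau$ irreducible, $\dim\mathrm{Sh}(\tau)\le1$. If $\tau$ is generic, equality holds exactly when its parameter is symplectic ([JR], [Ma, Corollary 1.1]).

(2) Let $\tau=\delta_1\times\dots\times\delta_r$ be irreducible, with the $\delta_i$ essentially square-integrable. If $\tau\not\simeq\tau^g$ then $\mathcal U(\tau)=0$. Otherwise $\dim\mathcal U(\tau)=2^j$, where $j$ is the number of $i$ with $\delta_i\simeq\delta_i^g$ ([FLO, Theorem 0.2], [B2, Theorem 3]).

### 1.3 $L$-packets

We use the correspondence of [Mo] and [KMSW], with the complements [AGIKMS] and [HD]. It is normalized by the Whittaker datum of type $\omega$ in the sense of [B1, 5.2]. For $n=1$, this datum is the restriction of $\xi_W$ to $N$, with $\epsilon(W)=1$. The packets are compatible with twists and contragredients, and have the following properties.

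(1) If $\varphi$ is generic, that is, if its adjoint $L$-factor is regular at $1$, its standard modules are irreducible [GI, Proposition 9.1 and Appendix B].

(2) If $\tau$ is square-integrable and $\varphi_0$ is tempered, then $\tau\rtimes\pi(\varphi_0,\lambda_0)$ is the direct sum of the $\pi(\varphi_0\oplus\tau\oplus\tau^\dagger,\lambda)$ with $\lambda$ extending $\lambda_0$.

(3) Let $\pi=\pi(\varphi,\lambda)$ be tempered and $\rho\simeq\rho^\dagger$. If $\rho[2x+1]\not\subset\varphi$, no $\rho_x\otimes\pi'$ occurs in $r(\pi)$. Suppose that $\rho[c]\subset\varphi$ has good parity and $\rho[c+2]\not\subset\varphi$, and put $x=(c+1)/2$. Let $\pi^\uparrow$ be obtained by replacing one copy of $\rho[c]$ by $\rho[c+2]$, with the same sign. Then the $\rho_x$-part of $r(\pi^\uparrow)$ is $\rho_x\otimes\pi$. Hence $\pi^\uparrow$ embeds in $\rho_x\rtimes\pi$ and is a quotient of $\rho_{-x}\rtimes\pi$. See [Mœ], [MR, §3.4] and [AGIKMS, Appendix C].

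(4) The infinitesimal character $w\mapsto\varphi(w,\mathrm{diag}(|w|^{1/2},|w|^{-1/2}))$ depends only on the cuspidal support of $\pi(\varphi,\lambda)$ [Mœ]. It determines $\varphi$ among tempered parameters.

Property (2), the geometric lemma and Casselman's criterion also give:

(5) If $\sigma\otimes\pi'$ occurs in the Jacquet module of a tempered $\pi(\varphi,\lambda)$, the exponent of $\sigma$ is $\ge0$. If it is $0$, then $\sigma=\tau_1\times\dots\times\tau_j$ with $\bigoplus(\tau_i\oplus\tau_i^\dagger)\subset\varphi$.

## 2. Parametrizations and endoscopy

### 2.1 Elliptic classes

Let $\Xi_n$ be the set of classes of pairs $(K,y)$ where:

- $K=\prod_{i\in I}K_i$ is a product of fields not containing $E$, of total degree $n$ over $F$;
- $y\in K_E=K\otimes E$ generates $K_E$ over $E$ and satisfies $y\bar y=1$.

We denote such a pair by $y$, and discard the null set where $1+y$ is not invertible. The measure on $\Xi_n$ is locally the Haar measure of mass $1$ of the norm one torus of $K_E$. Disjoint union $\Xi_{n_+}\times\Xi_{n_-}\to\Xi_{n_++n_-}$ is defined almost everywhere and preserves measures locally.

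Put $\eta_i=\eta\circ N_{K_i/F}$, and let $d_K$ be the determinant of the trace form of $K$. For $b\in K^\times/N(K_E^\times)\simeq\{\pm1\}^I$, let $W_b$ be $K_E$ with the form $\mathrm{Tr}_{K_E/E}(b\bar uv)$. Let $t_b\in U(W_b)$ be multiplication by $y$. We have $\epsilon(W_b)=\epsilon(W_1)\prod\eta_i(b_i)$. The $t_b$ represent once each of the elliptic regular classes of the two unitary groups of rank $n$, and $y$ records the stable class [B1, 2.2].

### 2.2 Transfer factors

Let $\varphi=\varphi_1\oplus\varphi_2$ be a discrete parameter for $G_n$. Write $|\varphi|$ for its number of constituents, and put
$$\Theta_{\varphi_1,\varphi_2}=\sum_\lambda\lambda(\varphi_2)\Theta_{\pi(\varphi,\lambda)},\qquad\lambda(\varphi_2)=\prod_{\tau\subset\varphi_2}\lambda(\tau),$$
the sum being over the packet of $G_n$. Let $d_+,d_-$ be the dimensions of $\varphi_1,\varphi_2$. Take $\mu=1$ if they are even, and let $\mu$ be a fixed extension of $\eta$ to $E^\times$ if they are odd. Then $\varphi_+=\mu^{-1}\varphi_1$ and $\varphi_-=\mu\varphi_2$ are parameters of quasi-split unitary groups. Denote their stable characters by $\Theta_\pm$.

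Let $x\in G_n$ be regular semisimple without eigenvalue $-1$, and put $a=\omega^{-1}(x-1)(x+1)^{-1}$. Consider an $x$-stable orthogonal decomposition $W\otimes H=V_+\oplus V_-$ with $\dim V_\pm=d_\pm$. Let $\mathrm{Res}=\prod(a_--a_+)\in F^\times$, where $a_\pm$ runs over the eigenvalues of $a$ on $V_\pm$. Put
$$\Delta(x_+,x_-)=\mu\Big(\frac{\det(1+x_+)}{\det(1+x_-)}\Big)\,\epsilon(V_-)\,\eta(\mathrm{Res}).$$

**Lemma 2.2.1.** *We have*
$$\bar\Theta_{\varphi_1,\varphi_2}(x)=c\sum_{V_+,V_-}\Delta(x_+,x_-)\,\bar\Theta_+(x_+)\,\bar\Theta_-(x_-).$$
*Here $c=1$ if $d_\pm$ are even. If they are odd, $c$ is a constant $c_1$ of modulus $1$, independent of $n$ and of the parameters.*

*Proof:* Write $E[x]=K\otimes E$, with $K=F[a]=K_+\times K_-$, and write the Hermitian form as $\mathrm{Tr}(b\bar uv)$. Let $P$ and $Q=Q_+Q_-$ be the characteristic polynomials of $x$ and $a$. We use the endoscopic identity in the form [B1, 2.3(1), 7.2 and Proposition 8.4.1(i)]. It is the stated formula, with a constant of the stated kind, except that $\epsilon(V_-)\eta(\mathrm{Res})$ is replaced by $\eta(N_{K_-/F}(C))$, where
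$$C=-\omega^{-2n-1}\,b\,P'(x)P(-1)^{-1}x^{1-n}.$$
Substituting $x=(1+\omega a)(1-\omega a)^{-1}$ gives
$$C=-\tfrac12\omega^{-2}\,b\,Q'(a)(1-\omega^2a^2)^{1-n},$$
which equals $2bQ'(a)$ modulo norms. On $K_-$ we have $Q'(a)=Q_-'(a)Q_+(a)$. The norm of $bQ'_-(a)$ is $(-1)^{d_-(d_--1)/2}\det V_-$ modulo norms, and that of $Q_+(a)$ is $\mathrm{Res}$. The factor $\eta(2)^{d_-}$ goes into the constant. ■

## 3. The multiplicity formula revisited

### 3.1 Recollection: the results of Beuzart-Plessis and Wan

The centralizer of $t=t_b$ in $U(W_b\otimes H)$ is $\prod_iU(H)(K_i)$. Let $\mathcal O_t$ be the orbit under this group of the nilpotent element $Y$ with $Ye=\omega f$. Let $c_\pi(t)$ be the coefficient of $\mathcal O_t$ in the local expansion of $\Theta_\pi$ at $t$. For a discrete series $\pi$, [BW, Corollary 1.4] gives
$$m_W(\pi)=\int_{\Xi_n}\ \sum_{b:\,W_b\simeq W}D^{G_n}(t_b)^{1/2}c_\pi(t_b)\ \chi(\det y)^{-1}dy.\tag1$$
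Another sign convention would replace $Y$ by $-Y$. This does not affect what follows.

For $\varphi$ discrete, put $S(\varphi)=\sum_\lambda M(\pi(\varphi,\lambda))$. Set $S(0)=1$, and $S(\varphi)=0$ in odd dimension. By [BW, Theorems 1.10 and 1.12] and 1.2(1):

(2) $S(\varphi)=0$ unless $\varphi$ is symplectic.

(3) $S(\varphi)=2^{|\varphi|}$ if every constituent of $\varphi$ is symplectic.

### 3.2 Reformulation

Let $X^0\in\mathfrak u(H)$ act by $1$ on $e$ and by $-1$ on $f$. Let $X_i^\pm\in\mathfrak u(H)(K_i)$ act by $\omega$ on a line of sign $\pm$ relative to $\eta_i$, and by $-\omega$ on the orthogonal line.

Apply [B1, Lemma 5.4.1] to $U(H)$ over $K_i$, with the character $\psi\circ\mathrm{Tr}_{K_i/F}$. The normalized Fourier transforms of the two regular nilpotent orbits both equal $1$ at $X^0$. At $X_i^\pm$ they equal $\pm\beta_i$ for the orbit of $Y$, and $\mp\beta_i$ for the other orbit. Here $\beta_i=\eta_i(u)\gamma_i$, where $u\in F^\times$ is independent of $K_i$ and $\gamma_i$ is the Weil constant of the norm form of $K_i\otimes E$ over $K_i$.

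Let $\gamma$ be the Weil constant of $N_{E/F}$, and put $\beta=\eta(u)\gamma$. The Weil constant of $vN_{E/F}$ is $\eta(v)\gamma$. Diagonalizing the trace form of $K$, we get
$$\prod_i\beta_i=\beta^n\eta(d_K),\qquad\beta^2=\eta(-1).\tag1$$

In what follows, $r\to0$ through nonzero squares of $F$. Let $x^0_r(y)$ act by $y\exp(r)$ on $W_1e$ and by $y\exp(-r)$ on $W_1f$. Let $x^1_r(y,b)=(t_b\exp(r\omega),t_b\exp(-r\omega))$ act on $W_b\oplus(-W_b)$. For a virtual character $\Theta$ of $G_n$, put
$$m^0(\Theta)=\int_{\Xi_n}\lim_r\bar\Theta(x_r^0(y))\ \chi(\det y)^{-1}dy,$$
$$m^1(\Theta)=\beta^{-n}\int_{\Xi_n}\frac{\eta(d_K)}{2^{|I|}}\sum_b\epsilon(W_b)\lim_r\bar\Theta(x_r^1(y,b))\ \chi(\det y)^{-1}dy.$$
The limits exist by the local expansions. The integrals converge because $\bar\Theta$ is locally bounded.

**Lemma 3.2.1.** *For a discrete series $\pi$ and $n\ge1$, we have $2m_W(\pi)=m^0(\Theta_\pi)+\epsilon(W)m^1(\Theta_\pi)$.*

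*Proof:* For $J\subset I$ and $s\in\{\pm\}^J$, let $X_{J,s}$ have components $X_i^{s_i}$ for $i\in J$ and $X^0$ elsewhere. By homogeneity, only regular orbits contribute to the limit of $\bar\Theta_\pi(t_b\exp(rX_{J,s}))$. Inverting the rank one formulas in each factor gives
$$D^{G_n}(t_b)^{1/2}c_\pi(t_b)=2^{-|I|}\sum_J\sum_s\Big(\prod_{i\in J}\frac{s_i}{2\beta_i}\Big)\lim_r\bar\Theta_\pi(t_b\exp(rX_{J,s})).$$
The conjugacy class of $t_b\exp(rX_{J,s})$ depends on $(b,s)$ only through the signs $s_i\eta_i(b_i)$ for $i\in J$. So the term indexed by $J$ is $\prod_{i\in J}\eta_i(b_i)$ times its value at $b=1$. The sum of this character over the $b$ with $W_b\simeq W$ is $2^{|I|-1}$ for $J=\emptyset$, is $2^{|I|-1}\epsilon(W)\epsilon(W_1)$ for $J=I$, and vanishes otherwise. By (1), the two surviving terms in 3.1(1) are the ones stated. ■

## 4. Endoscopic transfer

### 4.1 Transfer and multiplicity

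**Proposition 4.1.1.** *In the situation of 2.2, we have*
$$m^0(\Theta_{\varphi_1,\varphi_2})=S(\varphi_1)S(\varphi_2),\qquad m^1(\Theta_{\varphi_1,\varphi_2})=\begin{cases}2^{|\varphi_1|}&\text{if }\varphi_2\simeq\varphi_1^*,\\0&\text{otherwise.}\end{cases}$$

*Proof:* We apply Lemma 2.2.1.

- The orthogonal decompositions stable under $x_r^0(y)$ correspond to the decompositions $y=y_+\sqcup y_-$. There are none if $d_\pm$ are odd. Otherwise $V_-$ is split. Moreover $\mathrm{Res}$ is a norm from $E$, because each factor of $F[a]$ contains $E$. So $\Delta=1$, and integration gives $m^0(\Theta_+)m^0(\Theta_-)$. By Lemma 3.2.1, this is $S(\varphi_1)S(\varphi_2)$.

- For $x^1_r(y,b)$, the space $V_-$ consists of the factors of $W_b$ indexed by some $I_1\subset I$ and those of $-W_b$ indexed by some $I_2\subset I$. Only $\epsilon(V_-)$ depends on $b$, and it does so through $\prod_{I_1}\eta_i(b_i)\prod_{I_2}\eta_i(b_i)$. Averaging against $\epsilon(W_b)$ leaves the $2^{|I|}$ terms with $I=I_1\sqcup I_2$. These occur only if $d_+=d_-=n$.

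Consider one of these last terms. Both $x_+$ and $x_-$ tend to elements of stable class $y$. With $n_2=\sum_{I_2}[K_i:F]$, we have $\epsilon(V_-)=\eta(-1)^{n_2}\epsilon(W_b)$.

The factors of $\mathrm{Res}$ that tend to zero are asymptotic to the conjugates of $\pm4r/((1+y_i)(1+\bar y_i))$, with the minus sign for $i\in I_2$. They contribute $\eta(-1)^{n_2}$ to $\eta(\mathrm{Res})$. The product of the other factors tends to $(-1)^{n(n-1)/2}d_K$ times a square. Hence
$$m^1(\Theta_{\varphi_1,\varphi_2})=\kappa_n\int_{\Xi_n}2^{|I|}\,\bar\Theta_+(y)\bar\Theta_-(y)\,\chi(\det y)^{-1}dy,\qquad\kappa_n=c\,\beta^{-n}\eta(-1)^{n(n-1)/2}.$$
Each $y$ corresponds to $2^{|I|-1}$ classes in the quasi-split group of rank $n$. By the orthogonality relations for discrete series, the integral vanishes unless $\varphi_-\simeq\varphi_+^*$, that is, $\varphi_2\simeq\varphi_1^*$. It then equals twice the size of the packet, namely $2^{|\varphi_1|}$.

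By 3.2(1), $\kappa_n=1$ for $n$ even and $\kappa_n=c_1\beta^{-1}=\kappa_1$ for $n$ odd. To find $\kappa_1$, take $\varphi=\zeta\oplus\zeta^*$, with $\zeta\ne\zeta^*$ a character of good parity. Lemma 3.2.1 gives $m_{W_+}(\pi)-m_{W_-}(\pi)=\kappa_1$ for $\pi=\pi(\varphi,1)$, where $\epsilon(W_\pm)=\pm1$. The first multiplicity is $1$ by the choice of Whittaker datum, and the second is $0$ or $1$. Since $|\kappa_1|=1$, we get $\kappa_1=1$. ■

Fourier inversion on the component group now gives, for $\varphi$ discrete,
$$2m_W(\pi(\varphi,\lambda))=2^{-|\varphi|}\sum_{\varphi=\varphi_1\oplus\varphi_2}\lambda(\varphi_2)\Big(S(\varphi_1)S(\varphi_2)+\epsilon(W)\,2^{|\varphi_1|}\,\mathbf 1_{\varphi_2\simeq\varphi_1^*}\Big).\tag1$$

## 5. Induced representations

### 5.1 The filtration by orbits

Homology will mean smooth homology of the groups $S_W$, twisted by $\xi_W^{-1}$ and summed over $W$.

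**Proposition 5.1.1.** *Let $\tau$ and $\Pi$ be smooth representations of $GL_k(E)$ and $G_{n-k}$. The restriction of $\tau\rtimes\Pi$ to the groups $S_W$ has a natural finite increasing filtration. Apart from pieces without homology, its pieces are indexed by the triples $(p,q,s)$ with $2p+q+s=k$, in lexicographic order. The homology of the piece $(p,q,s)$ is that of $r_{2p,q,s}(\tau)\otimes r_q(\Pi)$ with respect to the product of:*

- *the Shalika subgroup of $GL_{2p}(E)$;*
- *the diagonal $GL_q(E)$, with the character $\chi_E\circ\det$;*
- *the unitary groups in $GL_s(E)$;*
- *the Shalika subgroups of $G_{n-k-q}$.*

*The other characters are those of 1.2, and one sums over the Hermitian spaces involved.*

*Proof:* The representation $\tau\rtimes\Pi$ consists of sections over the variety of isotropic $k$-planes $L\subset W\otimes H$. Define $Z_1,Z_2\subset W$ by $L\cap We=Z_1e$ and $L+We=We\oplus Z_2f$. They are orthogonal, and $N$ is transitive on the $L$ with given $(Z_1,Z_2)$. There are therefore finitely many orbits, represented by the $L=Z_1e\oplus Z_2f$. We filter by orbits and apply Shapiro's lemma.

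The stabilizer of $L$ is $Q\ltimes N_L$, where $Q\subset U(W)$ preserves $Z_1$ and $Z_2$, and $N_L=\{n(B):BZ_2\subset Z_1\}$. For $z\in Z_1$ and $w\in Z_2^\perp$, take $B=(w,\cdot)z-(z,\cdot)w$. Then $n(B)$ acts trivially on $L$ and $L^\perp/L$, while $\mathrm{tr}B=(w,z)-(z,w)$. So the orbit has no homology unless $Z_1\subset Z_2$.

In that case, let $Z\supset Z_1$ be the radical of $Z_2$. Let $p,q,s$ be the dimensions of $Z_1$, $Z/Z_1$, $Z_2/Z$. By Witt's theorem, $W$ and the orbit are classified by $p$, $q$ and the arbitrary Hermitian spaces $W'=Z_2/Z$ and $W''=Z_2^\perp/Z$.

The group $Q$ has Levi factor $GL(Z_1)\times GL(Z/Z_1)\times U(W')\times U(W'')$. Its unipotent radical is that of the stabilizer of $Z_1\subset Z$. The group $N_L$ surjects onto the product of $\mathrm{Hom}(Z_2,Z_1)$ and the Siegel radical of $U(L^\perp/L)$. Hence the image of $Q\ltimes N_L$ in $GL(L)\times U(L^\perp/L)$ contains the unipotent radicals attached to the flag $Z_1\otimes H\subset Z_1e\oplus Zf$ and to the subspace $(Z/Z_1)e$. The quotient by these radicals is the product in the statement, and $\xi_W$ induces the stated characters on it.

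Finally, the modulus character of $Q\ltimes N_L$ is $|\det|^{2n-2p}$ on $GL(Z_1)$ and $|\det|^{2n-4p-2q-s}$ on $GL(Z/Z_1)$. The normalizations of the induction and of the Jacquet functors contribute the powers
$$(2n-k)+(q+s)\qquad\text{and}\qquad\tfrac12\big((2n-k)+(s-2p)+(2n-2k-q)\big)$$
respectively. These are the same numbers, so no twist remains. ■

We call the pieces $(0,0,k)$, $(0,k,0)$ and $(k/2,0,0)$ the *open*, *pairing* and *closed* pieces. By induction from the supercuspidal case, $M$ is finite on representations of finite length.

The centres of $GL(Z_1)$ and $GL(Z/Z_1)$ act trivially on homology. Using also the Bernstein centre of $GL_q(E)$, we obtain:

(1) A subquotient of the coefficient module has no homology if its $GL_{2p}$-component has nonzero exponent. The same holds if its two $GL_q$-components $\sigma,\sigma'$ are such that $\sigma^*$ and $\sigma'$ have different cuspidal supports.

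This remains true for unramified twists over a ring of formal power series, the conditions being read at the origin.

### 5.2 Open and closed functionals

Restriction to the open piece gives a map $\mathcal F(\tau\rtimes\Pi)\to\mathcal U(\tau)\otimes\mathcal F(\Pi)$. Restriction to nondegenerate subspaces likewise gives $\mathcal U(\tau_1\times\tau_2)\to\mathcal U(\tau_1)\otimes\mathcal U(\tau_2)$. These *open restrictions* are transitive, since both ways of composing them restrict to the same open set of flags.

For $k=2p$, let $\mathcal F^{cl}(\tau\rtimes\Pi)$ be the space of functionals that kill the sections supported on $\dim Z_1<p$. By Proposition 5.1.1, it equals $\mathrm{Sh}(\tau)\otimes\mathcal F(\Pi)$.

**Lemma 5.2.1.** *Let all representations have finite length.*

*(i) We have $M(\tau\rtimes\Pi)\ge\dim\mathcal U(\tau)\cdot M(\Pi)$.*

*(ii) If $\Pi$ is tempered and $\tau$ is a product of essentially square-integrable representations of positive exponent, the open restriction is bijective.*

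*(iii) The subspace $\mathrm{Sh}(\tau_1)\otimes\mathcal F^{cl}(\tau_2\rtimes\Pi)$ of $\mathcal F(\tau_1\rtimes(\tau_2\rtimes\Pi))$ lies in $\mathcal F^{cl}((\tau_1\times\tau_2)\rtimes\Pi)$.*

*Proof:* (i) Consider $\tau_\nu\rtimes\Pi$ over $R=\mathbb C[[\nu]]$. By the action of the centres, a nonzero element of $R$ kills the homology of the non-open pieces. So the coinvariants of the open piece, which are free of rank $\dim\mathcal U(\tau)\cdot M(\Pi)$, inject into $C(\tau_\nu\rtimes\Pi)$, with cokernel killed by a power of $\nu$. The quotient of $C(\tau_\nu\rtimes\Pi)$ by its torsion is thus free of that rank. Reduce modulo $\nu$.

(ii) This follows from 5.1(1) and 1.3(5).

(iii) Use sections on flags $L_1\subset L$. If $L_1=Z\otimes H$, then
$$\dim(L\cap We)=\dim Z+\dim\big((L/L_1)\cap(Z^\perp/Z)e\big).$$
Take a section supported on $\dim(L\cap We)<\frac12\dim L$. By this equality, its values along the orbit of $L_1$ are killed by $\mathcal F^{cl}(\tau_2\rtimes\Pi)$. So the section is killed by the functionals in question. ■

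### 5.3 Constituents with $\tau\not\simeq\tau^*$

**Lemma 5.3.1.** *Let $\pi$ be tempered and $\rho\simeq\rho^\dagger\not\simeq\rho^*$. Suppose that its parameter contains $\rho[c]$ and $\rho^*[c]$, of good parity, but neither $\rho[c+2]$ nor $\rho^*[c+2]$. Let $\pi^\uparrow$ be obtained by raising both as in 1.3(3). Then $M(\pi^\uparrow)\le M(\pi)$.*

*Proof:* Put $x=(c+1)/2$ and $\tau=\rho_{-x}\times(\rho^*)_{-x}$. Then $\pi^\uparrow$ is a quotient of $\tau\rtimes\pi$. By 5.1(1) and 1.3(3), only the open piece contributes, and $\dim\mathcal U(\tau)=1$. ■

**Lemma 5.3.2.** *Let $\tau\simeq\tau^\dagger\not\simeq\tau^*$ be square-integrable. Let $\pi''$ be tempered, with $\tau^*$ occurring at most once in its parameter, and let $\pi'$ be an irreducible summand of $(\tau^*)^{\times k'}\rtimes\pi''$. Then $M(\tau^{\times k}\rtimes\pi')$ is $0$ if $k>k'$, and is at most $M(\pi'')$ if $k=k'$.*

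*Proof:* By 5.1(1) and 1.3(5), only terms in which the three components of $r(\tau^{\times k})$ are powers of $\tau$ can contribute. By 1.2(1) and 1.2(2), only the pairing piece remains. It gives $C(\Pi)$, where
$$\Pi=\big(\tau^{\times k}\otimes r(\pi')\otimes\chi_E^{-1}\big)_{GL}.$$
If $k>k'$, then $\Pi=0$ by 1.3(5).

Let $k=k'$. Consider the Jacquet module of $(\tau^*)_{\nu_1}\times\dots\times(\tau^*)_{\nu_k}\rtimes\pi''$ over $\mathbb C[[\nu_1,\dots,\nu_k]]$. Take the summand whose $GL$-component has, at the origin, the cuspidal support of $(\tau^*)^{\times k}$. It is torsion-free, and it is filtered by the $((\tau^*)_{\pm\nu_1}\times\dots\times(\tau^*)_{\pm\nu_k})\otimes\pi''$, up to the order of the factors.

These have distinct central characters, so the filtration splits over the fraction field. The annihilator of $\pi''$ in the Hecke algebra therefore kills this summand, and hence kills $\Pi$. Thus $\Pi$ is a direct sum of copies of $\pi''$. By Frobenius reciprocity and 1.3(2), their number is $\dim\mathrm{Hom}(\pi',(\tau^*)^{\times k}\rtimes\pi'')=1$. ■

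## 6. Discrete series

### 6.1 The stable multiplicity

**Proposition 6.1.1.** *Let $\varphi$ be discrete and symplectic, with $l$ symplectic constituents and $m$ pairs $\tau\not\simeq\tau^*$. Then $S(\varphi)=2^{l+m}$.*

*Proof:* Multiplicities are nonnegative. Lemma 3.2.1 therefore gives $S(\varphi)\ge|m^i(\Theta_{\varphi_1,\varphi_2})|$ for $i=0,1$. By Proposition 4.1.1,
$$S(\varphi_1\oplus\varphi_2)\ge S(\varphi_1)S(\varphi_2),\qquad S(\tau\oplus\tau^*)\ge2.$$
With 3.1(3), this gives $S(\varphi)\ge2^{l+m}$.

There are $2^{l+m}$ decompositions of $\varphi$ into two symplectic parts. Summing 4.1(1) over $W$ and using 3.1(2), we obtain:

(1) $M(\pi(\varphi,1))\ge2^l$, with equality exactly when the proposition holds for every symplectic summand of $\varphi$.

We now argue by induction on $m$, the case $m=0$ being 3.1(3). Choose a constituent $\tau=\rho[c]\not\simeq\tau^*$ with $c$ maximal. Write $\varphi=\varphi_0\oplus\tau\oplus\tau^*$, and put $\varphi'=\varphi\oplus\rho[c+2]\oplus\rho^*[c+2]$. Lemmas 5.3.1 and 5.3.2 and the induction hypothesis give
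$$M(\pi(\varphi',1))\le M(\pi(\varphi_0\oplus2\tau\oplus2\tau^*,1))\le M(\pi(\varphi_0,1))=2^l.$$
So equality holds in (1) for $\varphi'$, and $\varphi$ is a symplectic summand of $\varphi'$. ■

### 6.2 Proof of Theorem 3

Let $\varphi$ be as above, and insert Proposition 6.1.1 into 4.1(1). The symplectic summands of $\varphi$ form a subgroup of order $2^{l+m}$ of the component group. The pair $(\varphi,\lambda)$ is admissible exactly when $\lambda$ is trivial on this subgroup. The summands $\varphi_1$ with $\varphi=\varphi_1\oplus\varphi_1^*$ form one coset of it if $l=0$, and do not exist if $l>0$.

So $2m_W(\pi(\varphi,\lambda))$ vanishes in the non-admissible case. In the admissible case it equals $2^l$ if $l>0$, and $1+\epsilon(W)\lambda(\varphi_1)$ if $l=0$. With 3.1(2), this also proves Theorem 1 for discrete $\varphi$. ■

## 7. Repeated constituents

In this section we are given:

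- a square-integrable $\delta=\rho[c]$, with $c=2\alpha+1$, such that $\delta\simeq\delta^\dagger\simeq\delta^*$;
- a tempered $\pi_0$ whose parameter $\varphi_0$ contains $\delta$ at most once.

Put $M_0=M(\pi_0)$. By 1.2(2), $\dim\mathcal U(\delta[x,y])=2$ for every segment attached to $\rho$.

### 7.1 Coinvariants in a family

Let $R=\mathbb C[[\nu_1,\dots,\nu_k]]$. Put $\Pi_k=\delta_{\nu_1}\times\dots\times\delta_{\nu_k}\rtimes\pi_0$ and $\mathcal M_k=C(\Pi_k)$. The fibre of $\mathcal M_k$ at the origin has dimension $M(\delta^{\times k}\rtimes\pi_0)$.

**Lemma 7.1.1.** *The module $\mathcal M_k$ has an increasing filtration with the following successive quotients:*

*(a) $\mathcal M'=\mathcal M_{k-1}[[\nu_1]]^{\oplus2}$;*

*(b) for each $j>1$ and each sign, $\mathcal M_{k-2}[[\nu_1]]$, with $\nu_j$ acting as $\pm\nu_1$;*

*(c) if $\delta$ is symplectic, $\mathcal M_{k-1}$, with $\nu_1$ acting as $0$.*

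*Proof:* Apply Proposition 5.1.1 to $\delta_{\nu_1}\rtimes\Pi_{k-1}$, and filter $r(\Pi_{k-1})$ by the geometric lemma. By 5.1(1) and 1.3(5), homology can come only from the open piece, the terms $\delta_{\pm\nu_j}\otimes\Pi_{k-2}$ of the pairing piece, and the closed piece. Their coinvariants are as stated.

The homology of each non-open term is killed by the corresponding linear form $\nu_1\pm\nu_j$ or $\nu_1$. That form is not a zero divisor on any earlier quotient. So all connecting maps vanish. ■

### 7.2 Descent to invariants

Let $\Gamma$ be the Weyl group of type $B_k$ if $\delta\rtimes\pi_0$ is irreducible, and of type $D_k$ otherwise. Let $A=R^\Gamma$, with maximal ideal $\mathfrak m$. Then $A$ is regular and $R$ is free over $A$. Call an $R$-module *descended* if it has the form $R\otimes_AN$.

The normalized intertwining operators of [A] are regular at the origin. After rescaling by constants, they define a semilinear action of $\Gamma$ on $\Pi_k$ in which each reflection is the identity modulo its root. Indeed, at the origin the rank one operators concerned act on the irreducible representations $\delta\times\delta$ and, in type $B$, $\delta\rtimes\pi_0$.

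Since $\Pi_k$ is torsion-free, the divided difference operators act on it. Together with $R$, they generate $\mathrm{End}_A(R)$ [D]. By Morita equivalence, $\Pi_k=R\otimes_A\Pi_k^\Gamma$. So $\mathcal M_k$ is descended. By flatness, so are its torsion submodule, the quotient by that submodule, and the groups $\mathrm{Ext}_R^i(\cdot,R)$ of these modules. We shall use:

(1) A descended module killed by some $h\notin\mathfrak mR$ is zero.

This holds because $h$ is part of an $A$-basis of $R$. Note that $h\notin\mathfrak mR$ whenever a multiple of $h$ has, as its $\Gamma$-antisymmetrization, the product of the positive roots.

**Proposition 7.2.1.** *(i) If $\delta\rtimes\pi_0$ is irreducible, or if $\delta$ is orthogonal, then $\mathcal M_k$ is free of rank $2^kM_0$.*

*(ii) In the remaining case, suppose that $M(\delta\rtimes\pi_0)=3M_0$. Then for $k\ge1$,*
$$\mathcal M_k\simeq R^{2^kM_0}\oplus(R/P)^{2^{k-1}M_0},\qquad P=\nu_1\cdots\nu_k.$$

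*Proof:* We use induction on $k$, and put $h=\prod_{j>1}(\nu_1^2-\nu_j^2)$.

(i) The module $\mathcal M'$ is free. The quotient $\mathcal M_k/\mathcal M'$ is killed by $\nu_1h$ in type $B$ and by $h$ in type $D$. In each case this element divides the product of the positive roots, and it kills $\mathrm{Ext}^i(\mathcal M_k,R)$ for $i\ge1$. By (1) these groups vanish, so $\mathcal M_k$ is free.

(ii) For $k=1$, the module has rank $2M_0$ and its torsion is killed by $\nu_1$, so the hypothesis gives the claim. Let $k\ge2$, and let $T$ be the torsion submodule of $\mathcal M_k$.

*The quotient $\mathcal M_k/T$ is free.* At the prime $(\nu_2)$ we have $\mathcal M_k=\mathcal M'$. There $T$ is killed by $\nu_2$ and has length $2^{k-1}M_0$. By symmetry, the same holds at each $(\nu_j)$. At $(\nu_1)$, the module $\mathcal M'$ is free of colength $2^{k-1}M_0$, so $\mathcal M_k=\mathcal M'\oplus T$ there. The image of $\mathcal M'$ in $\mathcal M_k/T$ is free. Its cokernel is killed by $\nu_1h$ and vanishes at $(\nu_1)$, so it is killed by $h$. We conclude as in (i). In particular, $T$ is a direct summand.

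*The projective dimension of $\mathcal M_k$ is at most $1$.* All the quotients in Lemma 7.1.1 have projective dimension at most $2$, and $\mathrm{Ext}^2(\mathcal M',R)=0$. The $\mathrm{Ext}^2$ of the quotient with $\nu_2=-\nu_1$ is killed by $\nu_3\cdots\nu_k$. Each other non-open quotient is killed by its linear form. So $\mathrm{Ext}^2(\mathcal M_k,R)$ is killed by
$$\frac{\nu_1\nu_3\cdots\nu_k\,h}{\nu_1+\nu_2}\equiv\nu_1^2\nu_3\cdots\nu_k\prod_{j>2}(\nu_1^2-\nu_j^2)\pmod P.$$
We have $P\in\mathfrak m$. The right-hand side divides
$$\prod_{i\ne2}\nu_i^2\prod_{\substack{i<j\\ i,j\ne2}}(\nu_i^2-\nu_j^2),$$
whose antisymmetrization is a nonzero constant times $\prod_{i<j}(\nu_i^2-\nu_j^2)$. By (1), $\mathrm{Ext}^2(\mathcal M_k,R)=0$.

It follows that all associated primes of $T$ have height one. At $(\nu_1\pm\nu_j)$, the module $T$ is killed by $\nu_1\pm\nu_j$. It vanishes there, because it is descended and $R$ is ramified over $A$ at that prime. So $T$ is killed by $P$. It therefore descends to a maximal Cohen–Macaulay module over the regular ring $A/P$, and such a module is free. ■

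### 7.3 Multiplicity two

We first need a lemma on general linear groups.

**Lemma 7.3.1.** *Let $x\le-\alpha-1$. The surjection $\delta[x,-\alpha-1]\times\delta\to\delta[x,\alpha]$ and the open restriction give an injection*
$$\mathcal U(\delta[x,\alpha])\to\mathcal U(\delta[x,-\alpha-1])\otimes\mathcal U(\delta).$$
*For $x=-\alpha-1$, its image is not contained in $\mathcal U(\rho_x)\otimes\ell$ for any line $\ell\subset\mathcal U(\delta)$.*

*Proof:* A non-open orbit contributes only if a component of a Jacquet module of the first factor is the $g$-conjugate of one of the second [FLO, §6]. Here the two cuspidal supports are $g$-stable and disjoint. This proves injectivity, for every way of cutting a segment in two.

Suppose that $\ell$ exists. By transitivity and injectivity, the image lies in $\mathcal U(\delta[x,-\alpha-1])\otimes\ell$ for every $x$. Choose $x$ so that the two segments have the same length. The involution $g\mapsto w\,{}^t\bar g^{-1}w^{-1}$, with $w$ the long Weyl element, preserves the whole situation up to a twist by a power of $|\det|$, and it exchanges the two factors. So the image also lies in $\ell'\otimes\mathcal U(\delta)$ for some line $\ell'$. This is impossible, since it has dimension $2$. ■

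From now on we assume that:

- $\delta$ has good parity and does not occur in $\varphi_0$;
- each $\rho[c']$ with $c'>c$ occurs at most once in $\varphi_0$;
- all constituents of $\varphi_0$ are fixed by $\dagger$;
- Theorem 1 holds for all $\varphi$ with this last property and $e(\varphi)\le e(\varphi_0)$, where $e(\varphi)=\sum\lfloor a(\tau)/2\rfloor$.

Write $\delta\rtimes\pi_0=\pi_+\oplus\pi_-$, according to the sign $\lambda(\delta)$.

**Proposition 7.3.2.** *(i) If $\delta$ is orthogonal, then $M(\pi_+)=M(\pi_-)=M_0$.*

*(ii) If $\delta$ is symplectic, then $M(\pi_+)=3M_0$ and $M(\pi_-)=0$.*

*Proof:* By Lemma 7.1.1, $M(\pi_+)+M(\pi_-)$ is at most $2M_0$ in case (i) and at most $3M_0$ in case (ii). We may thus assume $M_0\neq0$, so that $\varphi_0$ is symplectic.

**Step 1.** In Steps 1 to 3 we assume $\rho[c+2]\not\subset\varphi_0$. This is automatic in case (i), because $\rho[c+2]$ is then orthogonal. Put
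$$x=\alpha+1,\qquad\mathcal I=\delta[-x,\alpha]\rtimes\pi_0,\qquad\mathcal J_\pm=\rho_{-x}\rtimes\pi_\pm,\qquad\varphi'=\varphi_0\oplus\rho[c]\oplus\rho[c+2].$$
Let $\pi'_\pm$, of parameter $\varphi'$, be obtained from $\pi_\pm$ by raising one copy of $\delta$. It embeds in $\rho_x\rtimes\pi_\pm\subset\rho_x\times\delta\rtimes\pi_0$. The quotient of $\rho_x\times\delta$ by $\delta[-\alpha,x]$ embeds in $\delta\times\rho_x$, and no $\delta\otimes\pi''$ occurs in $r(\pi'_\pm)$ by 1.3(5). So $\pi'_\pm$ lies in $\delta[-\alpha,x]\rtimes\pi_0$. By duality, we get surjections
$$\mathcal J_+\oplus\mathcal J_-\to\mathcal I\to\pi'_\pm,\tag1$$
whose composite factors through $\mathcal J_\pm$. By 5.1(1) and 1.3(3), the open restriction gives
$$\mathcal F(\mathcal J_\pm)=\mathcal U(\rho_{-x})\otimes\mathcal F(\pi_\pm).\tag2$$

**Step 2: proof of (i).** We claim that the Langlands subrepresentation is the only non-tempered constituent of $\mathcal I$ (cf. [Mu]). A non-tempered constituent has in its Jacquet module a segment representation $\delta[-y,z]$ with $y>z$, on some cuspidal line. By the geometric lemma, this is a constituent of $\delta[u,x]\times\delta[v,\alpha]\times\sigma$. Here $u\ge-\alpha$, $v\ge-x$, the segments may be empty, and $\sigma$ comes from $r(\pi_0)$.

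Then $\sigma$ is generic, hence a product of unlinked segments. It cannot supply the end point $-y$, by 1.3(5). Nor can $\delta[u,x]$, since $y>z$. So $v=-y$, which forces $\delta[-y,z]=\delta[-x,\alpha]$. This term occurs once in $r(\mathcal I)$, which proves the claim.

By (1), the image of $\mathcal J_\pm$ in $\mathcal I$ is nonzero, so it contains the unique irreducible subrepresentation. By the claim and 1.3(4), all constituents of the cokernel have parameter $\varphi'$. This parameter is not symplectic and $e(\varphi')=e(\varphi_0)$, so they carry no functional. Thus $\mathcal F(\mathcal I)$ injects into $\mathcal F(\mathcal J_\pm)$. Lemma 5.2.1(i) and (2) give $2M_0\le M(\mathcal I)\le2M(\pi_\pm)$, and (i) follows.

**Step 3: proof of (ii) when $\rho[c+2]\not\subset\varphi_0$.** By 5.1(1), 1.3(3) and 1.3(5), only two pieces contribute to $\mathcal F(\mathcal I)$. They give
$$\mathcal U(\delta[-x,\alpha])\otimes\mathcal F(\pi_0)\qquad\text{and}\qquad\mathrm{Sh}(\delta)\otimes\mathcal U(\rho_{-x})\otimes\mathcal F(\pi_0),$$
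each of dimension $2M_0$. But $M(\pi'_+)=4M_0$ by hypothesis. So $\mathcal F(\mathcal I)=\mathcal F(\pi'_+)$, and its open restriction is surjective, with kernel of dimension $2M_0$.

By (1) and (2), $\mathcal F(\mathcal I)\subset\mathcal U(\rho_{-x})\otimes\mathcal F(\pi_+)$. Let $o:\mathcal F(\pi_+)\to\mathcal U(\delta)\otimes\mathcal F(\pi_0)$ be the open restriction. By transitivity, $1\otimes o$ kills a subspace of dimension $2M_0$, so $\dim\ker o\ge M_0$. Its image contains $\mathcal U(\delta[-x,\alpha])\otimes\mathcal F(\pi_0)$, so $o$ is surjective by Lemma 7.3.1. Hence $M(\pi_+)\ge3M_0$, which proves (ii) in this case.

**Step 4: the general case of (ii).** Raising the constituents $\rho[c']$ of good parity with $c'>c$, starting with the largest, leads to the case of Step 3. It therefore suffices to undo one raising.

Let $\pi_0^\uparrow$ come from $\pi_0$ by raising $\rho[c']$, and now put $x=(c'+1)/2\ge\alpha+2$. We have $M(\pi_0^\uparrow)=M_0$, and we assume (ii) for $\delta\rtimes\pi_0^\uparrow=\pi_+^\uparrow\oplus\pi_-^\uparrow$. The raised parameters do not contain $\rho[2x-1]$, so adding $\rho_x\oplus\rho_{-x}$ to them gives generic parameters. By 1.3(1), we have $\rho_{-x}\rtimes\pi\simeq\rho_x\rtimes\pi$ for $\pi=\pi_0^\uparrow$ and $\pi=\pi_\pm^\uparrow$.

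The pairing piece embeds $\mathcal F(\pi_-)$ in $\mathcal F(\rho_{-x}\rtimes\pi_-^\uparrow)$, because the later pieces have no homology. The latter space is zero by Lemma 5.2.1(ii). So $M(\pi_-)=0$, and it remains to show that $M(\delta\rtimes\pi_0)=3M_0$.

For $\Pi$ of finite length, the closed piece gives a surjection $C(\delta_\nu\rtimes\Pi)\to C(\Pi)$. Let $\mathcal K(\Pi)\subset\mathcal F(\Pi)$ be the annihilator of the image of the $\nu$-power torsion. It is functorial in $\Pi$.

Put $\Sigma=\rho_{-x}\rtimes\pi_0^\uparrow$. For $\Pi=\pi_0$ or $\Pi=\Sigma$, only the open and closed pieces contribute, by 5.1(1). So
$$M(\delta\rtimes\Pi)=3M(\Pi)-\dim\mathcal K(\Pi).$$
Lemma 5.2.1(ii) gives $M(\Sigma)=2M_0$ and $M(\delta\rtimes\Sigma)=M(\rho_x\times\delta\rtimes\pi_0^\uparrow)=6M_0$. Thus $\mathcal K(\Sigma)=0$.

Suppose that $\mathcal K(\pi_0)\ne0$, and put $\tau=\rho_{-x}\times\rho_x$. Both $\tau$ and $\tau\times\delta$ are irreducible and generic, with symplectic parameters, and $\tau\times\delta_\nu\simeq\delta_\nu\times\tau$. Compose a nonzero element of $\mathcal K(\pi_0)$ with the surjections given by the closed pieces,
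$$C(\tau\times\delta_\nu\rtimes\pi_0)\to C(\delta_\nu\rtimes\pi_0)\to C(\pi_0).$$
The resulting functional kills the torsion. By Lemma 5.2.1(iii), it lies in $\mathcal F^{cl}((\tau\times\delta)\rtimes\pi_0)$. By the same lemma and a comparison of dimensions, this space equals $\mathrm{Sh}(\delta)\otimes\mathcal F^{cl}(\tau\rtimes\pi_0)$. We obtain a nonzero
$$\ell\in\mathcal K(\tau\rtimes\pi_0)\cap\mathcal F^{cl}(\tau\rtimes\pi_0).$$

View $\ell$ as a functional on $\rho_{-x}\rtimes(\rho_x\rtimes\pi_0)$. Its open restriction is zero, by transitivity and Lemma 5.2.1(ii). So it comes from the pairing piece. The inclusion $\pi_0^\uparrow\subset\rho_x\rtimes\pi_0$ is an isomorphism on the $\rho_x$-parts of the Jacquet modules. Hence $\ell$ restricts to a nonzero element of $\mathcal K(\Sigma)$, a contradiction. ■

## 8. Proof of the main theorems

### 8.1 A reduction

Let $\pi$ belong to a generic packet. By 1.3(1), $\pi=T_+\rtimes\pi_t$, where $\pi_t$ is tempered and $T_+$ is an irreducible product of constituents of positive exponent. Lemma 5.2.1(ii) gives $M(\pi)=\dim\mathcal U(T_+)\cdot M(\pi_t)$.

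By 1.3(2), $\pi_t=T'\times T''\rtimes\pi'$, where all constituents of the parameter of $\pi'$ are fixed by $\dagger$. Here $T'\times T''$ takes one member from each remaining pair $\{\tau,\tau^\dagger\}$, with its multiplicity, and $T'$ collects those with $\tau\simeq\tau^*$. When $\tau,\tau^\dagger,\tau^*,\tau^g$ are distinct, we choose $\tau$ and $\tau^g$.

Apply Proposition 5.1.1 to $(T'\times T'')\rtimes\pi'$. By 5.1(1) and 1.3(5), a contributing term has $q=0$ and splits the factors into two subsets. By 1.2, the first subset is $*$-stable and the second is $g$-stable. The only possibility is $T'\otimes T''$, and it occurs once. This gives the upper bound in
$$M(\pi_t)=\dim\mathrm{Sh}(T')\cdot\dim\mathcal U(T'')\cdot M(\pi'),$$
where $\mathrm{Sh}$ is zero in odd rank. The closed piece for $T'$ and Lemma 5.2.1(i) for $T''$ give the lower bound.

By 1.2(1) and 1.2(2), the factors contributed by $T_+$, $T'$ and $T''$ are exactly those predicted by Theorem 1. We are thus reduced to $\pi'$.

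### 8.2 Proof of Theorem 1

Let $\pi=\pi(\varphi,\lambda)$, with all constituents of $\varphi$ fixed by $\dagger$. We use induction on $e(\varphi)$. If $e(\varphi)=0$, then $\varphi$ is discrete and 6.2 applies. Otherwise there are two cases.

**First case: some repeated constituent satisfies $\tau\not\simeq\tau^*$.** Choose such a $\tau=\rho[c]$ with $c$ maximal and $a(\tau)\ge a(\tau^*)$. Put $k=\lfloor a(\tau)/2\rfloor$. If $\lfloor a(\tau^*)/2\rfloor<k$, then $\varphi$ is not symplectic and Lemma 5.3.2 gives $M(\pi)=0$.

Otherwise, let $\pi''$ be obtained by removing $2k\tau\oplus2k\tau^*$. Lemma 5.3.2 gives $M(\pi)\le M(\pi'')$, so we may assume $M(\pi'')\ne0$. Then $\varphi$ is symplectic and $d(\varphi)=M(\pi'')$. If $\tau$ does not have good parity, or if $a(\tau)$ is odd, then $\pi=(\tau\times\tau^*)^{\times k}\rtimes\pi''$, and Lemma 5.2.1(i) gives equality.

Suppose that $\tau$ has good parity and $a(\tau)=2k$. For fixed $\lambda(\tau^*)$, Lemma 5.3.2 bounds by $M(\pi'')$ the sum of the multiplicities over both values of $\lambda(\tau)$. It therefore suffices to prove $M(\pi)\ge M(\pi'')$ when $\lambda(\tau)=\lambda(\tau^*)$. By Lemma 5.2.1(i), we may take $k=1$.

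Apply Lemma 5.3.1 to the pairs $\rho[c'],\rho^*[c']$ of good parity with $c'>c$, starting with the largest, and then to one copy of $\tau,\tau^*$. The multiplicity does not increase. The final parameter has smaller $e$, and by induction the final multiplicity is $M(\pi'')$.

**Second case: all repeated constituents are fixed by $*$.** Choose such a $\delta=\rho[c]$ with $c$ maximal. Put $k=\lfloor a(\delta)/2\rfloor$ and write $\pi\subset\delta^{\times k}\rtimes\pi_0$. If $\delta\rtimes\pi_0$ is irreducible, Proposition 7.2.1(i) gives $M(\pi)=2^kM(\pi_0)$, as required.

Otherwise the hypotheses of 7.3 hold. By Propositions 7.3.2 and 7.2.1,
$$M(\delta^{\times k}\rtimes\pi_0)=2^{k-1}\big(M(\pi_+)+M(\pi_-)\big).$$
The two irreducible summands are the $\delta^{\times(k-1)}\rtimes\pi_\pm$. By Lemma 5.2.1(i), their multiplicities are at least $2^{k-1}M(\pi_\pm)$, so equality holds for both. Proposition 7.3.2 now gives the values in Theorem 1. ■

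### 8.3 Proof of Theorem 2

After a twist by $\chi_2^{-1}\circ\det$, we may assume $\chi_2=1$. Let $\vartheta(\pi)$ be the big theta lift of $\pi$ to $G_n$, with trivial splitting characters. Chen and Gan [CG, §3.2] prove that
$$\mathcal F(\vartheta(\pi))\simeq\bigoplus_W\mathrm{Hom}_{U(W)\times U(W^\perp)}(\pi^\vee,\chi^{-1}\circ\det\boxtimes\,1).$$
Since $\pi$ is unitary, complex conjugation shows that the dimension of this space is the sum in Theorem 2.

By [GI, Theorem 4.1 and (P1)], $\vartheta(\pi)$ is nonzero exactly when $\epsilon(V)=\epsilon(1/2,\varphi,\psi_E)$, that is, when $\prod\lambda'(\tau)^{a(\tau)}=1$. This equality holds whenever $(\varphi,\lambda')$ is admissible. Because $\pi$ is tempered, a nonzero $\vartheta(\pi)$ is irreducible and equals $\pi(\varphi,\lambda')$.

Changing the Whittaker data or the additive characters multiplies $\lambda'(\tau)$ by a fixed power of $(-1)^{\dim\tau}$. This does not affect admissibility. Theorem 2 therefore follows from Theorem 1. ■
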